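\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb C^\times}
\newcommand{\M}{\overline M}
\newcommand{\fc}{\mathfrak c}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Arbitrary contacts via absolute invariants]
{Gromov--Witten theory with arbitrary contacts via absolute invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

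\begin{abstract}
Given a smooth projective variety $X$ and a smooth divisor $D$, we write every genus zero relative Gromov--Witten cycle of $(X,D)$ as an explicit finite alternating sum of absolute Gromov--Witten cycles of blow-ups of $X\times(\PP^1)^N$. The divisor need not be nef, the contact orders may be negative, and the insertions are arbitrary. If $D$ is nef, the sum has one term. For any number of contacts, this term comes from a local geometry of dimension $\dim X+1$, which lies as a hypersurface in a toric bundle of rank two. The formula extends to snc pairs. We also show that the orbifold identity of Wang--You, from which a reduction to toric bundles of exponential rank was deduced, fails for the tangent lines of a plane cubic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relative and absolute invariants}

Let $X$ be a smooth complex projective variety and let $\iota:D\hookrightarrow X$ be a smooth divisor with equation $\sigma$. The relative Gromov--Witten invariants of $(X,D)$ are the terms of the degeneration formula \cite{Li1,Li2}. In a typical degeneration one controls neither the number of contact points, nor the classes inserted at them, nor the positivity of $D$. The WDVV equation of the relative theory also involves negative contact orders \cite{FWY}.

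Maulik and Pandharipande \cite{MP} proved that relative invariants are determined by the absolute invariants of $X$ and $D$; see \cite[Section 5]{Ran} for snc pairs. Their procedure is a recursion. The aim of this article is a closed linear formula in genus zero, in which the contact orders are recorded by a curve class.

\subsection{The local-relative correspondence}

The model is the theorem of van Garrel, Graber and Ruddat \cite{vGGR} for a nef divisor and a single contact point:
\begin{equation}\label{eq:vGGR}
\langle[\iota^*\gamma]_{D\cdot\beta}\rangle^{(X,D)}_{0,1,\beta}
=(-1)^{D\cdot\beta-1}\langle\gamma\cup D\rangle^{\cO_X(-D)}_{0,1,\beta}.
\end{equation}

Wang and You \cite{WY1} proposed to treat several contact points by removing them one at a time. Let $P=\PP(\cO_X(-D)\oplus\cO_X)$. Write $f$ for its fiber class, $X_0$ and $X_\infty$ for the sections with normal bundles $\cO(-D)$ and $\cO(D)$, and $X_\sigma\sim X_\infty$ for the section defined by $\sigma$. For $D$ nef, \cite[Theorem 1.3]{WY1} asserts that the relative cycle with positive contact orders $(k_0,\dots,k_n)$ is the pushforward of
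\begin{equation}\label{eq:WY}
(-1)^{k_0}\ev_0^*[X_0]\cap[\M_{\beta+(k_1+\dots+k_n)f}(P,X_\infty+X_\sigma)]^{\vir}.
\end{equation}
Here $\beta$ is lifted to $X_0$, and the moduli space is that of the multi-root stack with contact orders $(0,0),(k_1,k_1),\dots,(k_n,k_n)$. Iteration leads to a toric bundle of rank $2^{n+1}-1$ \cite[Theorem 1.8]{WY1}.

More recently, the same authors \cite{WY2} proved this identity with the logarithmic theory of $(P,X_\infty+X_\sigma)$ in place of the orbifold theory, and without nefness. The contact orders are again positive, the insertion at the removed marking is ambient, and the new target is again a pair. Two questions remain.

\begin{question}\label{q:1}
Can the divisor be removed altogether, for every smooth pair, all contact orders and all insertions?
\end{question}

\begin{question}\label{q:2}
Must the dimension of the target grow with the number of contacts?
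\end{question}

\subsection{Main theorems}

Chow groups have rational coefficients. Fix $\beta\in H_2(X,\mathbb Z)$ and markings $p_1,\dots,p_m$, with $\beta\neq0$ or $m\geq3$. The first $n\geq0$ markings carry nonzero contact orders $\vec k=(k_1,\dots,k_n)$ with sum $D\cdot\beta$, and the others are interior. \emph{We always list the negative contact orders first.} Let
\[
\fc_{\vec k}(X,D)\in A_*(\mathsf M),\qquad \mathsf M:=\M_{0,m}(X,\beta)\times_{X^n}D^n,
\]
be the relative Gromov--Witten cycle of \cite{FWY}. For positive $\vec k$ it is the pushforward of Li's virtual class.

Our targets are the total spaces of Li's expansions \cite{Li1}. Put $(X[0],D[0])=(X,D)$ and
\[
X[i]:=\Bl_{D[i-1]\times\{0\}}\bigl(X[i-1]\times\PP^1\bigr),
\]
and let $D[i]$ be the strict transform of $D[i-1]\times\PP^1$. We write $t_i:X[N]\to\PP^1$ for the $i$-th projection and $E_i\subset X[N]$ for the preimage of the $i$-th exceptional divisor. For $\vec a\in\mathbb Z^N$, let $\M_{\vec a}(X[N])$ be the moduli space of ordinary $m$-pointed genus zero stable maps to $X[N]$ such that
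\begin{itemize}
\item the projection to $X$ has class $\beta$;
\item every $t_i$ is constant on the curve;
\item the degree on $E_i$ is $a_i$.
\end{itemize}
Let $\psi_i^{[l]}$ be the cotangent class at $p_i$, pulled back from the space of stable maps to $X[l]$. For $1\leq i\leq n$, set
\[
\varepsilon_i:=\begin{cases}
\ev_i^*E_i& k_i>0,\\
k_i\bigl(\psi_i^{[i]}-\psi_i^{[i-1]}\bigr)\ev_i^*E_i& k_i<0.
\end{cases}
\]
Intersection with $\ev_i^*E_i$ is taken in the refined sense, so the result lives on $\ev_i^{-1}(E_i)$. Since $E_i$ lies over $D$, projecting to $X$ then defines a pushforward $u_*$ to $A_*(\mathsf M)$.

Our answer to Question \ref{q:1} is the following. Here $1^j$ stands for $j$ entries equal to $1$.

\begin{theorem}\label{thm:main}
For every smooth pair $(X,D)$ and all nonzero contact orders $\vec k$,
\begin{equation}\label{eq:main}
\fc_{\vec k}(X,D)=(-1)^{D\cdot\beta-n}\sum_{j\geq0}\frac{(-1)^j}{j!}\,
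u_*\Bigl(\varepsilon_1\cdots\varepsilon_n\cap[\M_{(\vec k,1^j)}(X[n+j])]^{\vir}\Bigr)
\end{equation}
in $A_*(\mathsf M)$. Only finitely many of these moduli spaces are nonempty. If $D$ is nef, those with $j>0$ are empty.
\end{theorem}

As \eqref{eq:main} holds on $\mathsf M$, any class of $D$ may be inserted at any contact point, together with descendants pulled back from $\M_{0,m}(X,\beta)$. For $\gamma\in H^*(D)$, define $E_i(\gamma)$ by pulling $\gamma$ back to the exceptional divisor of $X[i]$, pushing it into $X[i]$, and pulling back to $X[n]$. For $D$ nef and $\vec k$ positive, we obtain
\begin{equation}\label{eq:nef}
\langle[\gamma_1]_{k_1},\dots,[\gamma_n]_{k_n}\rangle^{(X,D)}_{0,n,\beta}
=(-1)^{D\cdot\beta-n}\langle E_1(\gamma_1),\dots,E_n(\gamma_n)\rangle^{X[n]}_{0,n,(\beta,\vec k)}.
\end{equation}

\begin{remark}
The terms with $j>0$ cannot be omitted in general. Let $D$ be the $(-2)$-curve of $X=\mathbb F_2$, and take $\beta=-K_X$, $n=0$ and seven point insertions. The term $j=0$ is $12$, while the relative invariant is $10$ \cite{AB}.
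\end{remark}

We turn to Question \ref{q:2}. For $N\geq1$, let
\[
Z_N:=\{t_1=\dots=t_N\}\subset X[N].
\]
Scaling the common coordinate $t$ gives a $\Gm$-action on $Z_N$. Let $\lambda$ be the weight of $T_0\PP^1$.

\begin{theorem}\label{thm:dim}
The variety $Z_N$ is smooth and projective of dimension $\dim X+1$. Let $n\geq1$.
\begin{enumerate}
\item Identity \eqref{eq:main} remains true if each $[\M_{\vec a}(X[N])]^{\vir}$ is replaced by the equivariant class $\lambda^{1-N}[\M_{\vec a}(Z_N)]^{\vir}$, and $\lambda$ is set to $0$ after pushing forward.
\item If $D$ is nef, only $Z_n$ occurs. The stable maps lie in an open subset of $Z_n$ which is the crepant resolution of the transversal $A_{n-1}$-singularity
\[
\{(v,t):\ \sigma v=t^n\}\subset\cO_X(-D)\times\A^1 .
\]
\item If $D$ is nef, $Z_n$ is a nef hypersurface in a projective toric bundle $T_n\to X$ of rank two. For positive $\vec k$, each relative invariant with ambient insertions is, up to the sign $(-1)^{D\cdot\beta-n}$, the coefficient of $\lambda^{n-1}$ in a single Euler-twisted invariant of $T_n$.
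\end{enumerate}
\end{theorem}

For $n=1$ the local geometry in (2) is $\cO_X(-D)$, and we recover \eqref{eq:vGGR}. Further contact points raise its Picard rank but not its dimension. The twisted theory in (3) is governed by the mirror theorem of \cite{Brown} and the quantum Lefschetz theorem of \cite{CG}.

Now let $D=D_1+\dots+D_s$ be snc, and let $p_i$ have contact order $k_i^a\in\mathbb Z$ along $D_a$. Let $\vec k^a$ list the nonzero orders along $D_a$, negative ones first, and let $n_a$ be its length. Define $X[N_1,\dots,N_s]$ by applying the construction above $N_1$ times to $D_1$, then $N_2$ times to the preimage of $D_2$, and so on. Let $\M_{\vec j}$ be the moduli space of stable maps to $X[n_1+j_1,\dots,n_s+j_s]$ with degrees $(\vec k^a,1^{j_a})$ at the $a$-th stage. Let $\varepsilon$ be the product of the classes $\varepsilon_i$ of all stages.

\begin{theorem}\label{thm:snc}
The genus zero orbifold Gromov--Witten cycle of the snc pair $(X,D)$, in the sense of \cite{TY}, equals
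\[
\sum_{j_1,\dots,j_s\geq0}\ \prod_{a=1}^s\frac{(-1)^{D_a\cdot\beta-n_a+j_a}}{j_a!}\ u_*\bigl(\varepsilon\cap[\M_{\vec j}]^{\vir}\bigr).
\]
The sum is finite.
\end{theorem}

By \cite[Theorem X]{BNR}, the genus zero logarithmic invariants of $(X,D)$ with fixed numerical data and nonnegative contact orders are orbifold invariants of a suitable iterated blow-up along strata. Blowing up destroys nefness, but Theorem \ref{thm:snc} does not require it.

\begin{corollary}
Every genus zero logarithmic invariant of an snc pair with nonnegative contact orders is given by the sum of absolute invariants in Theorem \ref{thm:snc}, applied to such a blow-up.
\end{corollary}

\begin{remark}
The closest earlier result is \cite{WY2}. Its proof passes through the pair $(X[1],D[1])$, and iterating that step would give \eqref{eq:nef} for ambient insertions. Our degeneration and our vanishing lemma follow \cite{vGGR,BNTY,WY2}. Trading tangencies for exceptional classes is an idea of \cite{GPS}. The new steps are the cancellation that removes a non-nef divisor (Lemma \ref{lem:unstable}), the treatment of negative contacts (Proposition \ref{prop:neg}), and the passage to $Z_N$.
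\end{remark}

\subsection{Comparison with the orbifold identity}

We do not use \eqref{eq:WY}, because its orbifold form is not correct in general.

\begin{proposition}\label{prop:counter}
Let $X=\PP^2$, let $D$ be a smooth cubic, let $\beta$ be the class of a line, and let $(k_0,k_1)=(1,2)$. After requiring the line to pass through a general point, the relative cycle has degree $6$ and the orbifold cycle \eqref{eq:WY} has degree $3$.
\end{proposition}

Thus \cite[Theorem 1.3]{WY1} fails as stated, as does the log-orbifold corollary deduced from it in \cite{WY2}. The main theorem of \cite{WY2} is not affected. Theorem \ref{thm:dim}(3) replaces the reduction to rank $2^{n+1}-1$, at the cost of an Euler twist and one equivariant parameter.

\subsection{Future directions}
\begin{itemize}
\item Our results are limited to genus zero. In higher genus, \eqref{eq:vGGR} already acquires corrections from the theory of $D$ \cite{BFGW}. Can they be cancelled by a sum like \eqref{eq:main}?
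\item We do not know whether the Euler twist in Theorem \ref{thm:dim}(3) can be avoided.
\end{itemize}

\section{The degeneration formula and relative cycles}

\subsection{Three standard results}

Let $X_{D,r}$ be the $r$-th root stack. Give $p_i$ the age $k_i/r$ if $k_i>0$ and $1+k_i/r$ if $k_i<0$. Let $\rho$ be the number of negative $k_i$, and let $\tau$ be the map to $\mathsf M$. By \cite[Theorem 1.1 and Section 3.1]{FWY}, which extends \cite{ACW},
\begin{equation}\label{eq:root}
\fc_{\vec k}(X,D)=r^{\rho}\,\tau_*[\M_{\vec k}(X_{D,r})]^{\vir}\qquad\text{for all }r\gg0 .
\end{equation}

Next, consider a projective degeneration of $W$ to $W_1\cup_SW_2$ with smooth total space. The degeneration formula \cite{Li2,AF,KLR} says that the genus zero virtual class of $W$ specializes to
\begin{equation}\label{eq:deg}
\sum_\Gamma\frac{\prod_e\eta_e}{|\Aut\Gamma|}\,\Delta^!\prod_v[\M_v]^{\vir},
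\end{equation}
pushed forward to the space of stable maps to $W_1\cup_SW_2$. The sum is over bipartite trees with legs, vertex classes and edge weights $\eta_e>0$. The space $\M_v$ parametrizes connected relative maps to $(W_1,S)$ or $(W_2,S)$ with contact orders $\eta_e$. The map $\Delta$ is the product over the edges of the diagonal of $S$.

Finally, let $C$ be a $(-1)$-curve in a surface, meeting a smooth divisor transversally in one point. The relative maps of class $kC$, with one marking of contact order $k$ and no other marking, have virtual degree
\begin{equation}\label{eq:cover}
(-1)^{k-1}/k^2 ;
\end{equation}
see \cite{BP} and \cite[Proposition 5.2]{GPS}.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:vanish}
Let $Q\to D$ be a smooth projective morphism, and let $Q_0\subset Q$ be a divisor which is smooth over $D$. Consider a genus zero relative cycle of $(Q,Q_0)$ with positive contact orders and $\ell$ markings in all. Suppose that its class projects to $\beta'\in H_2(D)$, with $\beta'\neq0$ or $\ell\geq3$. Let $\xi$ be its intersection with some divisor classes pulled back by evaluation maps. If
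\[
\dim\xi>\delta:=\operatorname{vdim}\M_{0,\ell}(D,\beta'),
\]
then $\xi$ pushes forward to zero on $\M_{0,\ell}(D,\beta')$.
\end{lemma}

\begin{proof}
By \eqref{eq:root} we may work on the moduli space $\mathcal K$ of twisted stable maps to $\mathcal Q=Q_{Q_0,r}$. The stack $\mathcal Q$ is smooth over $D$.

Let $\mathfrak M'$ be the stack of twisted curves whose components are weighted by effective classes of $D$. Let $\mathfrak M$ be the stack of untwisted weighted curves that are stable in the weighted sense \cite{Cos}. Coarsening and stabilizing define a flat map $\kappa:\mathfrak M'\to\mathfrak M$, and
\[
G=\M_{0,\ell}(D,\beta')\times_{\mathfrak M}\mathfrak M'
\]
parametrizes maps from twisted curves to $D$. The morphism $\phi:\mathcal K\to G$ has a perfect obstruction theory given by the cohomology of $T_{\mathcal Q/D}$. The tangent sequence of $\mathcal Q\to D$ makes it compatible with the obstruction theories of $\mathcal K$ and $G$ over $\mathfrak M'$. Functoriality of virtual pullback \cite{Man} gives
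\[
[\mathcal K]^{\vir}=\phi^!\kappa^*[\M_{0,\ell}(D,\beta')]^{\vir}.
\]
Write the last virtual class as a combination of integral substacks $V$ of dimension $\delta$. Both pullbacks commute with the inclusions of the $V$. So $\xi$ is a sum of classes supported over the $V$, and each of these pushes forward into $A_{\dim\xi}(V)=0$.
\end{proof}

\subsection{The varieties $X[N]$}

Take $\sigma$ as one of a system of local coordinates on $X$. By induction on $N$, the part of $X[N]$ over $\A^N$ is covered by the charts
\begin{equation}\label{eq:charts}
\begin{aligned}
U_i&:\quad \sigma=t_1\cdots t_{i-1}x_i,\quad t_i=x_iy_i\qquad(1\leq i\leq N),\\
U_{N+1}&:\quad \sigma=t_1\cdots t_Nx_{N+1}.
\end{aligned}
\end{equation}
The divisor $D[N]$ is $\{x_{N+1}=0\}$ and misses the other charts. The construction also gives the following.
\begin{enumerate}
\item[(a)] We have $D[N]\cong D\times(\PP^1)^N$ and $D[N]\sim D-\sum E_i$. The divisor $E_i$ cuts out $\{t_i=0\}$ on $D[N]$.
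\item[(b)] We have $E_i\subset\{t_i=0\}$. Hence $t_i=0$ on every map in $\M_{\vec a}(X[N])$ if $a_i\neq0$.
\item[(c)] Let $I\subset\{1,\dots,N\}$. The open set where $t_i\neq0$ for all $i\notin I$ is $X[|I|]\times(\PP^1\setminus0)^{N-|I|}$. On it, the $E_i$ with $i\in I$ are the divisors $E_1,\dots,E_{|I|}$ of $X[|I|]$, in the same order.
\end{enumerate}

\begin{lemma}\label{lem:finite}
The space $\M_{(\vec k,1^j)}(X[n+j])$ is empty for large $j$. If $D$ is nef, it is empty for all $j>0$, and for $n\geq1$ every map in $\M_{\vec k}(X[n])$ misses $D[n]$.
\end{lemma}

\begin{proof}
By (a), the degree on $D[n+j]$ is $-j$. Components outside $D[n+j]$ contribute nonnegatively. By (a) again, the components inside contribute $D\cdot\beta'$, where $\beta'$ is their total class in $X$. Thus $j\leq-D\cdot\beta'$. Since $\beta'$ and $\beta-\beta'$ are effective, there are finitely many possible $\beta'$.

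If $D$ is nef, it follows that $j=0$ and that every component has degree zero on $D[n]$. The connected curve is then either disjoint from $D[n]$ or contained in it. In the second case it has degree zero on $E_1$ by (a), whereas $k_1\neq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Until Section \ref{sec:neg} we assume that all $k_i$ are positive. The case $n=0$ is allowed.

\subsection{Degeneration}

Fix $j$, and put $N=n+j$ and $B=(\PP^1)^N$. We use the following notation.
\begin{itemize}
\item $\mathfrak X=\Bl_{D\times\{0\}}(X\times\A^1)$, with central fiber $X\cup Y$. Here $Y$ is a $\PP^1$-bundle over $D$.
\item $\mathfrak D$ is the strict transform of $D\times\A^1$.
\item $D_0=X\cap Y$ and $D_\infty=\mathfrak D\cap Y$. On $Y$ we have $D_\infty\sim D_0+c_1(N_{D/X})$.
\item $Y[N]$ and $D_\infty[N]$ are built from the pair $(Y,D_\infty)$.
\end{itemize}
The divisor $\mathfrak D$ is smooth over $\A^1$ and misses the component $X$. So the space $\mathfrak X[N]$ built from $(\mathfrak X,\mathfrak D)$ is smooth, and it degenerates $X[N]$ to
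\[
(X\times B)\cup_{D\times B}Y[N].
\]
The map to $X$, the maps $t_i$ and the divisors $E_i$ extend over the family. The extended $E_i$ lie over $D$ and miss $X\times B$. We may therefore intersect \eqref{eq:deg} with $\varepsilon_1\cdots\varepsilon_n$ and push it forward to $\mathsf M$.

We speak of $X$-vertices and $Y$-vertices. In a nonzero term, $p_1,\dots,p_n$ lie on $Y$-vertices. The $t_i$ are constant on the curve of each vertex, since their total degree is zero.

For a $Y$-vertex $v$, let $\beta_v\in H_2(D)$ be the class of its projection, and let $\ell_v$ be the number of its edges and legs. Call $v$ \emph{stable} if $\beta_v\neq0$ or $\ell_v\geq3$. Set $\mathsf D_v=\M_{0,\ell_v}(D,\beta_v)$ if $v$ is stable, and $\mathsf D_v=D$ otherwise. Let $I_v$ be the set of $i\leq N$ such that $v$ has nonzero degree on $E_i$, or such that $i\leq n$ and $p_i$ lies on $v$.

\subsection{Virtual cycles of the vertices}

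\begin{lemma}\label{lem:partition}
The term of $\Gamma$ vanishes unless the sets $I_v$ are pairwise disjoint. If they are, the term is obtained by gluing the following cycles along the diagonal of $D$, with the coefficient in \eqref{eq:deg}:
\begin{itemize}
\item at an $X$-vertex, the relative cycle of $(X,D)$;
\item at a $Y$-vertex, the pushforward $\alpha_v\in A_*(\mathsf D_v)$ of the relative cycle of $\bigl(Y[|I_v|],\,D_0\times(\PP^1)^{|I_v|}\bigr)$, intersected with those $\varepsilon_i$ for which $p_i$ lies on $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The evaluation maps at the edges and the map to $\mathsf M$ depend on a $Y$-vertex only through its image in $\mathsf D_v\times B$. So we may push its cycle forward to this space before applying $\Delta^!$. Write $B_J=\{t_i=0\text{ for }i\in J\}$. By (b), the pushforward is supported on $\mathsf D_v\times B_{I_v}$. The projective bundle formula puts it in the form
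\[
\sum_{J\supset I_v}\alpha_{v,J}\times[B_J].
\]
Since the genus is zero, the cycle of an $X$-vertex is the product of the relative cycle of $(X,D)$ with $[B]$.

The diagonal of $D\times B$ is the product of the diagonals of $D$ and $B$. As $\Gamma$ is a tree, a choice of one $J_v$ for each $Y$-vertex contributes the factor $\int_B\prod_v[B_{J_v}]$. This factor is $1$ if every index lies in exactly one $J_v$, and $0$ otherwise. The sets $I_v$ already cover $\{1,\dots,N\}$, because no entry of $(\vec k,1^j)$ is zero. So they must be disjoint, and $J_v=I_v$.

To compute $\alpha_{v,I_v}$, restrict to the open set where $t_i\neq0$ for $i\notin I_v$. By (c), the result is $\alpha_v$.
\end{proof}

From now on the $I_v$ are disjoint. For $i\leq n$, the vertex carrying $p_i$ then has the whole degree $k_i$ on $E_i$. Let $j_v$ be the number of indices $i>n$ in $I_v$. These indices come last and all have degree one, so $\alpha_v$ depends on them only through $j_v$. We write it as $\alpha_v(j_v)$. Put
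\[
\mu_v:=\sum_{e\ni v}\eta_e+D\cdot\beta_v-\sum_{i\in I_v,\ i\leq n}k_i,\qquad
\delta_v:=\dim D-3-K_D\cdot\beta_v+\ell_v .
\]
Neither number involves $j_v$. By (a), the degree of $v$ on $D_\infty[|I_v|]$ is $\mu_v-j_v$. The weights of the edges at an $X$-vertex add up to its degree on $D$, so
\begin{equation}\label{eq:sum}
\sum_{Y\text{-vertices}}\mu_v=D\cdot\beta-\sum_ik_i=0 .
\end{equation}

\begin{lemma}\label{lem:dim}
The cycle $\alpha_v(j_v)$ has dimension $\delta_v+1+\mu_v$. If $v$ is stable and $\mu_v\geq0$, it vanishes.
\end{lemma}

\begin{proof}
Let $c=|I_v|$. The variety $Y[c]$ has dimension $\dim D+1+c$. Each blow-up has a center of codimension two. Hence, up to classes pulled back from $(\PP^1)^c$,
\[
-K_{Y[c]}-D_0=-K_D+D_\infty-\textstyle\sum E_i=-K_D+D_\infty[c].
\]
The relative moduli space therefore has virtual dimension $\delta_v+1+c+\mu_v-j_v$. We intersect it with $c-j_v$ divisors, which proves the first claim. The second is Lemma \ref{lem:vanish} for $Y[c]\to D$.
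\end{proof}

\subsection{The degeneration graphs}

We now sum over $j$ with weight $(-1)^j/j!$. There are $j!/\prod j_v!$ ways to distribute the last $j$ indices among the vertices with given $j_v$. Thus the sum in \eqref{eq:main} is a finite sum over trees decorated only by legs, edge weights and curve classes in $X$ or $D$. Each tree has coefficient $\prod\eta_e/|\Aut\Gamma|$, and each $Y$-vertex carries the cycle
\[
\omega_v:=\sum_{j_v\geq0}\frac{(-1)^{j_v}}{j_v!}\,\alpha_v(j_v).
\]
This last sum is finite by the argument of Lemma \ref{lem:finite}.

\begin{lemma}\label{lem:unstable}
Let $v$ be an unstable $Y$-vertex with $\omega_v\neq0$. Then $v$ has one leg $p_i$, with $i\leq n$, and one edge, of weight $k_i$. For such a vertex,
\[
\mu_v=0,\qquad \omega_v=\frac{(-1)^{k_i-1}}{k_i}[D].
\]
\end{lemma}

\begin{proof}
The vertex has an edge, since $\beta\neq0$ or $m\geq3$. Put $c=|I_v|$. The curves of $v$ lie in fibers of $Y[c]\to D\times(\PP^1)^c$, and $D_\infty[c]$ is a section of this map. Hence $\alpha_v(j_v)\neq0$ implies
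\begin{equation}\label{eq:ineq}
\mu_v\geq j_v\geq0 .
\end{equation}
It also implies $\dim\alpha_v(j_v)\leq\dim D$. When equality holds here, $\alpha_v(j_v)$ is a multiple of $[D]$, and the multiple can be computed over a point of $D$.

Suppose that $\ell_v=1$, and let $\eta$ be the weight of the edge. Then $\mu_v=\eta$, and the dimension is $\dim D-1+\eta$. So $\eta=1$, and $j_v\leq1$ by \eqref{eq:ineq}. For $j_v=0$ the curve is a fiber of $Y$, and $\alpha_v(0)=[D]$. For $j_v=1$ it is the strict transform $C$ of $\PP^1\times\{0\}$ in the surface $\Bl_{(\infty,0)}(\PP^1\times\PP^1)$. This is a $(-1)$-curve, and $\alpha_v(1)=[D]$. Therefore
\[
\omega_v=[D]-[D]=0 .
\]

Suppose that $\ell_v=2$. The dimension is $\dim D+\mu_v$, so \eqref{eq:ineq} gives $\mu_v=j_v=0$. Edge weights are positive, so $\mu_v=0$ forces the second special point to be a leg $p_i$ with $i\leq n$, and the edge to have weight $k_i$. The curves are then covers of $C$ of degree $k_i$. By \eqref{eq:cover} and the divisor equation for $E_i$, the multiple of $[D]$ is $k_i\cdot(-1)^{k_i-1}/k_i^2$.
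\end{proof}

\subsection{Conclusion for positive contact orders}

Consider a tree with nonzero contribution. By Lemmas \ref{lem:dim} and \ref{lem:unstable}, its stable $Y$-vertices have $\mu_v<0$ and its unstable ones have $\mu_v=0$. By \eqref{eq:sum}, it has no stable $Y$-vertex. So the $Y$-vertices are $n$ leaves, one for each of $p_1,\dots,p_n$, and there is exactly one $X$-vertex.

This tree has no automorphisms. Its $X$-vertex has class $\beta$, contact orders $\vec k$ and all the interior markings, so it carries $\fc_{\vec k}(X,D)$. The $i$-th leaf contributes $(-1)^{k_i-1}$ once the edge weight is included. Since $\prod(-1)^{k_i-1}=(-1)^{D\cdot\beta-n}$, this proves \eqref{eq:main} for positive $\vec k$.

\subsection{Negative contact orders}\label{sec:neg}

\begin{proposition}\label{prop:neg}
Suppose that $k_1<0$, and let $\vec k'=(k_2,\dots,k_n)$. Then
\[
\fc_{\vec k}(X,D)=(-1)^{k_1-1}u_*\bigl(\varepsilon_1\cap\fc_{\vec k'}(X[1],D[1])\bigr).
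\]
On the right, $p_1$ is an interior marking, and the curves have class $\beta$ in $X$, constant $t_1$, and degree $k_1$ on $E_1$.
\end{proposition}

\begin{proof}
We use \eqref{eq:root} with $r$ a large prime. Let $\mathcal K$ be the moduli space of twisted stable maps to $X[1]_{D[1],r}$ that defines the right side. Its normalizing factor is $r^{\rho-1}$.

By the usual comparison of cotangent lines under stabilization \cite{KM}, $\psi_1^{[1]}-\psi_1^{[0]}$ is a boundary divisor of coarse curves. It is the divisor where $p_1$ is the only marking on a tail which is contracted in $X$. Such a tail covers a fiber of $E_1\to D$, with some degree $b\geq1$. This degree is bounded independently of $r$. The fiber meets $D[1]$ once, so the node has age $b/r$ on the tail and age $1-b/r$ on the rest of the curve.

Write $\mathcal T_b$ and $\mathcal K_b$ for the moduli spaces of the tail and of the rest. The node has order $r$, and its component of the rigidified inertia stack is $D[1]$. The coarse boundary divisor pulls back to $r$ times the twisted one. So the splitting axiom \cite[Section 5]{AGV} gives
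\begin{equation}\label{eq:split}
\bigl(\psi_1^{[1]}-\psi_1^{[0]}\bigr)\cap[\mathcal K]^{\vir}
=r\sum_{b\geq1}\Delta_{D[1]}^!\bigl([\mathcal T_b]^{\vir}\times[\mathcal K_b]^{\vir}\bigr).
\end{equation}

The fibers of $E_1\to D$ form a family of $(-1)$-curves over $D$, and the tail has degree $-b$ on $E_1$. By \eqref{eq:root}, \eqref{eq:cover} and the divisor equation, evaluation at the node sends $\ev_1^*E_1\cap[\mathcal T_b]^{\vir}$ to
\[
\frac{(-1)^b}{b}\,[D\times\{0\}]\in A_*(D[1])=A_*(D\times\PP^1).
\]
After projection to $X$, the node takes the place of $p_1$. So, after intersecting with $\ev_1^*E_1$ and pushing forward to $\mathsf M$, the $b$-th term of \eqref{eq:split} becomes the pushforward of
\[
r\,\frac{(-1)^b}{b}\ t_1^*c_1(\cO_{\PP^1}(1))\cap[\mathcal K_b]^{\vir}.
\]

We compute this class on the fiber $t_1=1$. The curves in $\mathcal K_b$ have degree $k_1+b$ on $E_1$, so this fiber is empty unless $b=-k_1$. For $b=-k_1$ it is $\M_{\vec k}(X_{D,r})$ with its virtual class, by (c). The factor $r$ turns $r^{\rho-1}$ into $r^\rho$. The factor $k_1$ in $\varepsilon_1$ turns $(-1)^b/b$ into $(-1)^{k_1-1}$.
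\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:neg} to $(X[i-1],D[i-1])$ for $i=1,\dots,\rho$. This leaves a cycle of $(X[\rho],D[\rho])$ with positive contact orders, for which \eqref{eq:main} has been proved. We have $X[\rho][n-\rho+j]=X[n+j]$, and each $\varepsilon_i$ commutes with the later pushforwards by the projection formula. The signs multiply to $(-1)^{D\cdot\beta-n}$. The remaining assertions are Lemma \ref{lem:finite}.
\end{proof}

\section{Special cases and reduction of the dimension}

\subsection{Two opposite contacts}

Take $D$ nef, $\beta=0$, $m=3$ and $\vec k=(-k,k)$ with $k>0$. Then $\fc_{\vec k}(X,D)=[D]$. The maps to $X[2]$ are covers of degree $k$ of the $(-1,-1)$-curves in a small resolution of $\sigma v=t_1t_2$. The string and divisor equations, with the multiple cover factor $1/k^3$, evaluate the right side of \eqref{eq:main} as
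\[
(-k)\cdot\frac{(-k)\,k}{k^3}\,[D]=[D].
\]
For the opposite order $(k,-k)$ the moduli space is empty. So our convention on the order of $\vec k$ is needed.

\subsection{Proof of Theorem \ref{thm:dim}}

Away from $t=0$, the variety $Z_N$ is $X\times(\PP^1\setminus0)$. In each chart \eqref{eq:charts}, the equations $t_1=\dots=t_N$ eliminate $N-1$ of the coordinates. So $Z_N$ is smooth of dimension $\dim X+1$.

(1) By (b), every map in $\M_{\vec a}(X[N])$ with $\vec a=(\vec k,1^j)$ lies over $0\in\A^N$. Over $\A^N$, the variety $Z_N$ is the transverse zero locus of $(t_2-t_1,\dots,t_N-t_1)$. This is an invariant section of a trivial bundle with equivariant Euler class $\lambda^{N-1}$.

By \cite{KKP}, the genus zero virtual class of the smooth zero locus of a regular section of a convex bundle $V$ pushes forward to the ambient virtual class times the Euler class of the bundle with fibers $H^0(C,V)$. Hence $[\M_{\vec a}(Z_N)]^{\vir}$ pushes forward to $\lambda^{N-1}[\M_{\vec a}(X[N])]^{\vir}$. Now intersect with the $\varepsilon_i$, push forward to $A_*(\mathsf M)[\lambda]$, divide by $\lambda^{N-1}$ and set $\lambda=0$.

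(2) By Lemma \ref{lem:finite}, only $N=n$ occurs and the maps miss $D[n]$. So they lie in the charts $U_1,\dots,U_n$. Put $v=t^n/\sigma$. On $Z_n\cap U_i$ we have
\[
\sigma=x_i^iy_i^{i-1},\qquad t=x_iy_i,\qquad v=x_i^{n-i}y_i^{n-i+1}.
\]
These are the standard charts of the minimal resolution of $\sigma v=t^n$.

(3) Let $T_n$ be the variety $Z_n$ built from the pair $(P,X_\infty)$. It is the bundle associated with the $\Gm$-torsor of $\cO_X(D)$, and its fiber is the variety $Z_n$ built from $(\PP^1,\infty)$. By \eqref{eq:charts}, this fiber is a smooth projective toric surface.

The section $X_\sigma\cong X$ meets $X_\infty$ transversally along $D$. By \eqref{eq:charts}, its preimage in $T_n$ is the variety $Z_n$ of $(X,D)$. This hypersurface is $\Gm$-invariant, and the divisors $E_i$ of $T_n$ restrict to those of $Z_n$. Its line bundle $L$ is the pullback of $\cO_P(X_\infty)$, which is nef because $D$ is. By (1) and \cite{KKP},
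\[
\langle[\iota^*\gamma_1]_{k_1},\dots,[\iota^*\gamma_n]_{k_n}\rangle^{(X,D)}_{0,n,\beta}
=(-1)^{D\cdot\beta-n}\,[\lambda^{n-1}]\,\langle\gamma_1E_1,\dots,\gamma_nE_n\rangle^{T_n,\,e(L)}_{0,n,(\beta,\vec k)},
\]
where $\beta$ is lifted to $P$ along $X_\sigma$. Interior markings are carried along unchanged. \qed

\section{Computing the tangent lines of a plane cubic}

Let $X=\PP^2$, let $D$ be a smooth cubic and let $\beta$ be the class of a line. On the flag variety $F=\M_{0,1}(\PP^2,1)$, let $H$ and $\Lambda$ be the hyperplane classes of the plane and of the dual plane. Then
\[
D=3H,\qquad\psi=\Lambda-2H,\qquad H^2\Lambda=H\Lambda^2=1 .
\]
We use virtual localization \cite{GP} twice. Each time, a copy of $X$ is fixed, with normal class $w=\lambda-D$. By Serre duality and the filtration by vanishing order at the marked point, $H^1$ of this normal bundle on a line has Euler class
\begin{equation}\label{eq:line}
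(w-\psi)(w-2\psi).
\end{equation}

\subsection{The local geometry}

Take $\vec k=(2,1)$ and unmarked maps to $Z_2$. A fixed map is a line in $X$ joined to one exceptional curve of the $A_1$-resolution. This curve has normal weights $D$ and $2\lambda-D$ at its ends, so its obstruction weight is $\lambda$. The class on $F$ is
\[
(w-\psi)(w-2\psi)\cdot\frac{\lambda}{-w^2}\cdot\frac{wD}{w-\psi}\cdot(-w)=\lambda D(\lambda-D-2\psi).
\]
Its pairing with $\Lambda$ is $-3\lambda$. The divisor equation contributes $k_1k_2=2$, and the sign in Theorem \ref{thm:dim} is $-1$. We obtain $6$, the degree of the dual curve of $D$.

\subsection{Proof of Proposition \ref{prop:counter}}

We forget $p_0$ and push both cycles forward to $F$. The relative cycle becomes the curve of flags $(p,T_pD)$. Its class is $D(D+\psi)$, and $D(D+\psi)\Lambda=6$.

For \eqref{eq:WY}, the divisor equation gives $X_0\cdot(\beta+2f)=-1$, which cancels $(-1)^{k_0}$. The remaining marking has maximal contact with the nef divisors $X_\infty$ and $X_\sigma$, both of class $h$. By \cite[Theorem A]{BNTY}, the orbifold cycle pushes forward to
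\[
\ev_1^*h^2\cdot e(R)^2\cap[\M_{0,1}(P,\beta+2f)]^{\vir},
\]
where $R$ is the line bundle with fibers $H^1(C,\cO(-h))$.

Let $\Gm$ scale the fibers of $P$. Linearize $h$ as $[X_\infty]$, so that it restricts to $0$ on $X_0$ and to $-w$ on $X_\infty$. Only fixed maps with $p_1$ over $X_\infty$ contribute. A line in $X_\infty$ has $h$-degree $3>2$. So a fixed map is a line in $X_0$ together with covers of fibers of total degree two. If two covers of degree one are joined through $X_0$, then $R$ is trivial of weight zero and the contribution vanishes. Two fixed loci remain, each parametrized by $F$.
\begin{itemize}
\item One double cover is attached to the line, with $p_1$ at its other end. Here $e(R)=w/2$. Apart from \eqref{eq:line}, the contribution is
\[
\frac12\cdot\frac{4}{w^4}\cdot\frac{w}{w/2-\psi}\cdot w^2\cdot\frac{w^2}{4}=\frac{w}{w-2\psi}.
\]
The factors come from the automorphism, the edge, the node, $h^2$ and $e(R)^2$.
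\item Two covers of degree one meet a contracted component over $X_\infty$ which carries $p_1$, and one of them is attached to the line. Here $e(R)=w$. Apart from \eqref{eq:line}, the contribution is
\[
\frac1{w^4}\cdot\frac{w}{w-\psi}\cdot\frac{1}{-w}\cdot w\cdot w^2\cdot w^2=-\frac{w}{w-\psi}.
\]
The factors come from the two edges, the node on the line, the contracted component, the free end, $h^2$ and $e(R)^2$.
\end{itemize}
Multiplying the sum by \eqref{eq:line} gives $w\psi$. At $\lambda=0$ this is $-D\psi$, and $-D\psi\Lambda=3$. \qed

\begin{remark}
The two cycles differ by $-D(D+2\psi)$, a multiple of the class of lines that meet $D$ at $p_1$ and are tangent elsewhere. This suggests the origin of the difference. A curve with contact $(1,1)$ and a fiber of $P$ over a point of $D$ can be joined by a contracted component carrying a marking with contact $(2,2)$. Such curves are excluded in \cite[Section 3.3.2]{WY1}.
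\end{remark}

\section{Proof of Theorem \ref{thm:snc}}

The orbifold cycle is $\prod_ar_a^{\rho_a}$ times the pushforward of the virtual class of the multi-root stack, where $\rho_a$ counts the negative orders along $D_a$. It is independent of the $r_a$ when they are large \cite{TY}. We choose primes $r_1\gg\dots\gg r_s\gg0$.

Let $\mathcal X$ be the root stack of $X$ along $D_2,\dots,D_s$, and let $\mathcal D\subset\mathcal X$ be the preimage of $D_1$. We claim that \eqref{eq:main} holds for $(\mathcal X,\mathcal D)$, on the space of twisted stable maps to $\mathcal X$, with any sectors at the markings. To prove this, base change each variety of Section \ref{sec:proof} along $\mathcal X\to X$. The smooth ones stay smooth because $D$ is snc. We check the inputs of the proof in order.

\medskip\noindent\textbf{Step 1: Degeneration.}
The comparison \eqref{eq:root} for $(\mathcal X,\mathcal D)$ is \cite[Theorem 9]{TY}, and the degeneration formula is \cite[Proposition 5.9.1]{AF}. An edge now also carries a component $\bar I_e$ of the rigidified inertia stack of $\mathcal D$, of some order $o_e$. Gluing is along $\bar I_e\times B$, with weight $o_e\eta_e$, where $\eta_e$ is the contact order of the coarse map. The divisors $E_i$, $D_0$, $D_\infty$ and the maps $t_i$ come from the coarse spaces. So Lemmas \ref{lem:finite} and \ref{lem:partition} and equation \eqref{eq:sum} keep their proofs.

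\medskip\noindent\textbf{Step 2: Stable vertices.}
The bundle over $\mathcal D$ is pulled back from $Y[c]\to D_1$, so stabilizers act trivially on its fibers. The ages upstairs and downstairs therefore agree. Hence the dimension formula of Lemma \ref{lem:dim} holds, with $\delta_v$ the virtual dimension of twisted maps to $\mathcal D$. In Lemma \ref{lem:vanish}, $\mathfrak M$ becomes a stack of twisted curves, and the coarsening in $\kappa$ removes only the twisting of order $r$. The resulting virtual pushforward property is proved in \cite[Section 1.3.3]{BNTY}, from the smoothness of the projection to $\mathcal D$.

\medskip\noindent\textbf{Step 3: Unstable vertices.}
The root line bundles have degree zero on an unstable vertex. If $\ell_v=1$, the edge is therefore untwisted, and the cancellation in Lemma \ref{lem:unstable} is unchanged. If $\ell_v=2$, the two sectors are mutually inverse. We take $\mathsf D_v=\bar I_e$, and then $\delta_v=\dim\bar I_e-1$, so the same vertices survive. Over a general point of $\bar I_e$, the twisting multiplies \eqref{eq:cover} by $1/o_e$ \cite[Section 1.3.4]{BNTY}. This cancels the factor $o_e$ in the edge weight.

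\medskip\noindent\textbf{Step 4: Negative contacts.}
Let $o$ be the order of the sector of $\mathcal X$ at $p_1$. The node in \eqref{eq:split} has order $or$, so the factor $r$ becomes $or$. The tail acquires the factor $1/o$ of Step 3. Thus Proposition \ref{prop:neg} holds, and the claim follows.

\medskip\noindent\textbf{Step 5: Iteration.}
The stack $\mathcal X[N]$ is the root stack of $X[N]$ along the preimages of $D_2,\dots,D_s$. These form an snc divisor by \eqref{eq:charts}. The bound on $j_1$ in Lemma \ref{lem:finite} does not depend on the root orders. So we may apply induction on $s$ to each of the finitely many terms, and the projection formula gives the theorem. \qed

\begin{thebibliography}{BFGW}

\bibitem[AB]{AB} D. Abramovich and A. Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. 276 (2001), 83--88.

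\bibitem[ACW]{ACW} D. Abramovich, C. Cadman and J. Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. 4 (2017), 472--500.

\bibitem[AF]{AF} D. Abramovich and B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 519--579.

\bibitem[AGV]{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

\bibitem[BFGW]{BFGW} P. Bousseau, H. Fan, S. Guo and L. Wu, \emph{Holomorphic anomaly equation for $(\PP^2,E)$ and the Nekrasov--Shatashvili limit of local $\PP^2$}, Forum Math. Pi 9 (2021), e3.

\bibitem[BNR]{BNR} L. Battistella, N. Nabijou and D. Ranganathan, \emph{Gromov--Witten theory via roots and logarithms}, Geom. Topol. 28 (2024), 3309--3355.

\bibitem[BNTY]{BNTY} L. Battistella, N. Nabijou, H.-H. Tseng and F. You, \emph{The local-orbifold correspondence for simple normal crossing pairs}, J. Inst. Math. Jussieu 22 (2023), 2515--2531.

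\bibitem[BP]{BP} J. Bryan and R. Pandharipande, \emph{Curves in Calabi--Yau threefolds and topological quantum field theory}, Duke Math. J. 126 (2005), 369--396.

\bibitem[Bro]{Brown} J. Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014), 5437--5482.

\bibitem[CG]{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem[Cos]{Cos} K. Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006), 561--601.

\bibitem[FWY]{FWY} H. Fan, L. Wu and F. You, \emph{Structures in genus-zero relative Gromov--Witten theory}, J. Topol. 13 (2020), 269--307.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[GPS]{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010), 297--362.

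\bibitem[KKP]{KKP} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003), 127--136.

\bibitem[KLR]{KLR} B. Kim, H. Lho and H. Ruddat, \emph{The degeneration formula for stable log maps}, Manuscripta Math. 170 (2023), 63--107.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998), 385--398.

\bibitem[Li01]{Li1} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[Li02]{Li2} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002), 199--293.

\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245.

\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006), 887--918.

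\bibitem[Ran]{Ran} D. Ranganathan, \emph{An invitation to the enumerative geometry of degenerations}, arXiv:2602.20840.

\bibitem[TY]{TY} H.-H. Tseng and F. You, \emph{A Gromov--Witten theory for simple normal-crossing pairs without log geometry}, Comm. Math. Phys. 401 (2023), 803--839.

\bibitem[vGGR]{vGGR} M. van Garrel, T. Graber and H. Ruddat, \emph{Local Gromov--Witten invariants are log invariants}, Adv. Math. 350 (2019), 860--876.

\bibitem[WY24]{WY1} Y. Wang and F. You, \emph{Gromov--Witten theory beyond maximal contacts}, arXiv:2403.17200.

\bibitem[WY26]{WY2} Y. Wang and F. You, \emph{Gromov--Witten theory of smooth pairs via projective bundles}, arXiv:2611.40305.

\end{thebibliography}

\end{document}
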